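\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\diag}{\mathop{\rm Diag}\nolimits}
\newcommand{\ld}{\lambda^\downarrow}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{On a direct proof of the norm sub-additivity inequality\\ for concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bourin and Uchiyama proved that $|||f(A+B)|||\le|||f(A)+f(B)|||$ for positive
semidefinite matrices $A,B$, non-negative concave functions $f$ and unitarily
invariant norms. Their proof passes through operator concave functions. Audenaert
and Aujla removed this step, but still had to approximate $f$ by angle functions.

We give a short proof that needs neither. It writes $A+B$ as a sum of rank-one
matrices and uses one supporting line of $f$ for each summand. Kosem's
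super-additivity inequality for convex functions follows, and the same proof gives
the Bourin--Lee extension to sums of expansive congruences.

We also give short proofs of two further theorems of Audenaert and Aujla: an
eigenvalue bound for $f(A)-f(B)$, and the derivative formula on which their notion
of dominated majorization rests.
\end{abstract}

%=====================================================================
\section{Introduction}

A non-negative concave function $f$ on $[0,\infty)$ is sub-additive, and the usual
proof takes one line. If $a,b>0$ and $s=a+b$ then, because $f(x)/x$ is
non-increasing,
$$
f(s)=a\,\frac{f(s)}{s}+b\,\frac{f(s)}{s}\le f(a)+f(b).
$$
For positive semidefinite matrices the corresponding statement fails in the
semidefinite order, but it survives in every unitarily invariant norm:
\begin{equation}\label{eq:sub}
|||f(A+B)|||\le|||f(A)+f(B)|||.
\end{equation}
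Likewise, a non-negative convex function $g$ with $g(0)=0$ satisfies
\begin{equation}\label{eq:super}
|||g(A)+g(B)|||\le|||g(A+B)|||.
\end{equation}
These inequalities are due to Bourin and Uchiyama \cite{BU} and to Kosem
\cite{Kosem}, respectively. The central result of Audenaert and Aujla \cite{AA} is
an elementary proof of both, by way of a relation between diagonal entries that
they call dominated majorization.

The purpose of this paper is to show that the scalar argument carries over to
matrices almost unchanged. The numbers $a,b$ are replaced by the eigenvalues of $A$
and $B$, and $s$ by the eigenvalues of $A+B$. The obvious fact that $a\le s$ is
replaced by an averaged version of it, Lemma~\ref{lem:rankone} below.

In Section~\ref{sec:sum} we review the earlier proofs and then prove
(\ref{eq:sub}), in the diagonal form of \cite{AA}, and deduce (\ref{eq:super}).
That section is complete in itself. Sections~\ref{sec:diff} and~\ref{sec:domi}
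shorten the proofs of Theorems~1 and~2 of \cite{AA}, which concern $f(A)-f(B)$ and
derivatives of eigenvalues. The results are all known; our contribution lies in the
proofs.

%=====================================================================
\section{Preliminaries}\label{sec:prelim}

Matrices are complex and of size $n\times n$, and a scalar stands for the
corresponding multiple of the identity. We write PSD for positive semidefinite, UI
for unitarily invariant, and $\|\cdot\|_\infty$ for the operator norm. The
eigenvalues of a Hermitian matrix $X$ are $\ld_1(X)\ge\dots\ge\ld_n(X)$, and
$\diag(X)$ is its vector of diagonal entries. Following \cite{AA}, a
\emph{proper eigenbasis} of $X$ is an orthonormal basis in which $X$ is diagonal
with non-increasing entries, and for real vectors $x\prec_w y$ means
$$
\sum_{i=1}^k x_i\le\sum_{i=1}^k y_i\qquad(1\le k\le n),
$$
with no rearrangement.

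We use the following textbook facts \cite[Chapters II--IV]{Bhatia}, for Hermitian
$X$ and $Y$.
\begin{itemize}
\item Schur's theorem: $\diag(X)\prec_w\ld(X)$ in any orthonormal basis.
\item Ky Fan dominance: if $X,Y\ge0$ and $\ld(X)\prec_w\ld(Y)$, then
$|||X|||\le|||Y|||$ for all UI norms.
\item If $X,Y\ge0$, $\ld(X)\prec_w\ld(Y)$, and $g$ is convex and non-decreasing on
$[0,\infty)$, then $\ld(g(X))\prec_w\ld(g(Y))$.
\item Weyl's inequalities: $X\le Y$ implies $\ld_k(X)\le\ld_k(Y)$, and in general
$|\ld_k(X)-\ld_k(Y)|\le\|X-Y\|_\infty$.
\end{itemize}
Inequality (\ref{eq:sub}) needs only the first two.

A concave function $f:[0,\infty)\to[0,\infty)$ is non-decreasing, and $f(x)/x$ is
non-increasing for $x>0$. At each $a>0$ it has a \emph{supporting line}:
\begin{equation}\label{eq:line}
f(x)\le cx+d\quad(x\ge0),\qquad f(a)=ca+d.
\end{equation}
Taking $x=0$ and $x\to\infty$ shows that $d\ge0$ and $c\ge0$. We do not assume that
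$f$ is continuous at $0$.

%=====================================================================
\section{Comparison of $|||f(A+B)|||$ and $|||f(A)+f(B)|||$}\label{sec:sum}

For the trace norm, (\ref{eq:sub}) goes back to Rotfel'd \cite{Rotfeld}. Ando and
Zhan \cite{AZ} proved it for all UI norms when $f$ is operator concave, and obtained
(\ref{eq:super}) for the inverses of such functions. Uchiyama \cite{Uchiyama}
simplified their proof by combining Hansen's operator inequality with a norm
inequality for $A^{1/2}h(A+B)A^{1/2}+B^{1/2}h(A+B)B^{1/2}$, where $h(x)=f(x)/x$.
Kosem \cite{Kosem} then derived (\ref{eq:super}) in general from the Ando--Zhan
theorem, using the angle functions $\max(x-t,0)$.

The proof of (\ref{eq:sub}) by Bourin and Uchiyama \cite{BU} runs through all these
stages. It treats operator concave functions, inverts them, approximates angle
functions by such inverses, approximates convex functions by combinations of angle
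functions, and finally returns to concave functions. Bourin and Lee \cite{BL} took
the same route to a more general inequality. Audenaert and Aujla \cite{AA} avoid
operator concavity. They reduce to angle functions, show that a certain trace
expression is convex in the threshold $t$, and settle the endpoint case by the
majorization of $A\oplus B$ by $(A+B)\oplus0$. For a recent survey of related
sub-additivity results, see \cite{BZ}.

We prove the following statement, which contains the diagonal form of the
inequality found in \cite[Proposition 4]{AA} and in the last step of the proof in
\cite{BU}.

\begin{theorem}\label{th:main}
Let $A,B\ge0$ and let $f:[0,\infty)\to[0,\infty)$ be concave. In every proper
eigenbasis of $A+B$,
\begin{equation}\label{eq:diag}
\diag(f(A+B))\prec_w\diag(f(A)+f(B)).
\end{equation}
Consequently $\ld(f(A+B))\prec_w\ld(f(A)+f(B))$, and {\rm(\ref{eq:sub})} holds for
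all UI norms.
\end{theorem}

\begin{corollary}\label{cor:kosem}
Let $A,B\ge0$ and let $g:[0,\infty)\to[0,\infty)$ be convex with $g(0)=0$. Then
{\rm(\ref{eq:super})} holds for all UI norms.
\end{corollary}

\subsection{A direct proof of inequality (\ref{eq:sub})}

\begin{lemma}\label{lem:rankone}
Let $S$ be diagonal with entries $s_1\ge\dots\ge s_n>0$. If $a>0$, $\|v\|\ge1$ and
$a\,vv^*\le S$, then
$$
\sum_{i=1}^k|v_i|^2\Big(1-\frac{a}{s_i}\Big)\ge0\qquad(1\le k\le n).
$$
\end{lemma}

\begin{proof}
Put $q=v^*S^{-1}v>0$. Evaluating $a\,vv^*\le S$ on the vector $S^{-1}v$ gives
$aq^2\le q$. So the full sum, which equals $\|v\|^2-aq$, is non-negative. If
$s_k\ge a$, the first $k$ terms are all non-negative. If $s_k<a$, the remaining
terms are all non-positive, so the first $k$ add up to at least the full sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $S=A+B$ and $T=f(A)+f(B)$, and fix a proper eigenbasis of $S$, with eigenvalues
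$s_1\ge\dots\ge s_n$. Subtracting $f(0)$ from $f$ lowers $T$ at least as much as it
lowers $f(S)$, so we may assume $f(0)=0$. Listing the spectral decompositions of $A$
and $B$ together gives
\begin{equation}\label{eq:dec}
S=\sum_j a_j\,u_ju_j^*,\qquad T=\sum_j f(a_j)\,u_ju_j^*,
\end{equation}
with $a_j>0$ and unit vectors $u_j$. With $w_{ij}=|(u_j)_i|^2$, the diagonal entries
are
$$
s_i=\sum_j w_{ij}\,a_j,\qquad T_{ii}=\sum_j w_{ij}\,f(a_j).
$$
If $s_i=0$, then $w_{ij}=0$ for all $j$ and $T_{ii}=f(s_i)=0$. We delete such
coordinates, and so assume that all $s_i>0$.

Let $c_jx+d_j$ be a supporting line of $f$ at $a_j$. By (\ref{eq:line}),
$$
f(a_j)-a_j\frac{f(s_i)}{s_i}\ \ge\ c_ja_j+d_j-a_j\frac{c_js_i+d_j}{s_i}
\ =\ d_j\Big(1-\frac{a_j}{s_i}\Big).
$$
Multiply by $w_{ij}$, and sum over all $j$ and over $i\le k$:
$$
\sum_{i=1}^k\big(T_{ii}-f(s_i)\big)\ \ge\
\sum_j d_j\sum_{i=1}^k w_{ij}\Big(1-\frac{a_j}{s_i}\Big).
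$$
Each $d_j$ is non-negative. So is each inner sum, by Lemma~\ref{lem:rankone},
because $a_ju_ju_j^*\le S$. This proves (\ref{eq:diag}).

Since $f$ is non-decreasing, the left side of (\ref{eq:diag}) is $\ld(f(S))$.
Schur's theorem gives $\ld(f(S))\prec_w\ld(T)$, and Ky Fan dominance gives
(\ref{eq:sub}).
\end{proof}

Several ingredients of this proof are borrowed. Weighting the summands of $S$ by
$f(S)S^{-1}$, and using that $S^{-1/2}A^{1/2}$ is a contraction, are the starting
points of Uchiyama's argument \cite{Uchiyama}, as presented in \cite{BU}. The bound
$aq\le1$ is the rank-one case of that contraction property. Controlling partial sums
by a single change of sign is a classical device; see, e.g., \cite{KN}. The step
that we have not seen elsewhere is to split $A$ and $B$ into rank-one pieces first.
Each piece can then have its own supporting line, and for this reason ordinary
concavity does the work of operator concavity.

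\subsection{Convex functions and expansive congruences}

Corollary~\ref{cor:kosem} follows by the inversion argument of Ando and Zhan
\cite{AZ}.

\begin{proof}[Proof of Corollary \ref{cor:kosem}]
Replacing $g(x)$ by $g(x)+\varepsilon x$ and letting $\varepsilon\to0^+$ at the end,
we may assume that $g$ is an increasing bijection of $[0,\infty)$. Then $f=g^{-1}$
is concave, and Theorem~\ref{th:main} for the matrices $g(A)$ and $g(B)$ reads
$$
\ld\big(f(g(A)+g(B))\big)\prec_w\ld(A+B).
$$
Applying $g$ gives $\ld(g(A)+g(B))\prec_w\ld(g(A+B))$, and hence (\ref{eq:super}).
\end{proof}

The proof of Theorem~\ref{th:main} does not depend on the number of summands, and it
uses only $\|u_j\|\ge1$. It therefore also gives the theorem of Bourin and Lee
\cite[Theorem 3.1]{BL}.

\begin{corollary}
Let $f:[0,\infty)\to[0,\infty)$ be concave, and let $A_l\ge0$ and $Z_l^*Z_l\ge1$ for
$l=1,\dots,m$. Then, for all UI norms,
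$$
\Big|\Big|\Big|f\Big(\sum_l Z_l^*A_lZ_l\Big)\Big|\Big|\Big|\le
\Big|\Big|\Big|\sum_l Z_l^*f(A_l)Z_l\Big|\Big|\Big|.
$$
\end{corollary}

\begin{proof}
Put $S=\sum_l Z_l^*A_lZ_l$ and $T=\sum_l Z_l^*f(A_l)Z_l$. We may again assume
$f(0)=0$, because $\sum_l Z_l^*Z_l\ge1$. Then (\ref{eq:dec}) holds with the vectors
$Z_l^*e$, where $e$ runs through orthonormal eigenvectors of $A_l$ with positive
eigenvalues. As $Z_l$ is square, $Z_lZ_l^*\ge1$, so these vectors have length at
least $1$. The rest of the proof is unchanged.
\end{proof}

%=====================================================================
\section{Comparison of $f(A)-f(B)$ and $f(A-B)$}\label{sec:diff}

Ando \cite{Ando} proved that $|||f(A)-f(B)|||\le|||f(|A-B|)|||$ for PSD $A,B$ and
non-negative operator monotone $f$. Audenaert and Aujla showed that this fails for
general concave $f$, even when $A\ge B$. Under the stronger assumption
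$A\ge\|B\|_\infty$ they obtained an inequality between individual eigenvalues
\cite[Theorem 1 and Corollary 1]{AA}.

\begin{theorem}\label{th:diff}
Let $B\ge0$ and $A\ge\|B\|_\infty$. If $f:[0,\infty)\to[0,\infty)$ is concave, then
$$
\ld_k(f(A)-f(B))\le\ld_k(f(A-B))\qquad(1\le k\le n).
$$
If instead $f:[0,\infty)\to[0,\infty)$ is convex with $f(0)=0$, the reverse
inequalities hold.
\end{theorem}

Their proof normalises $f$, replaces it by an auxiliary function, and takes a
supporting line of the latter. We keep the idea of a linear bound but apply it to
$f$ itself, which also covers the convex case without inverting $f$.

\begin{proof}
Let $b=\|B\|_\infty$; the case $b=0$ is trivial. Fix $k$ and put
$x_0=\ld_k(A-B)\ge0$. For concave $f$ it is enough to find $c\ge0$ and $d$ such that
\begin{equation}\label{eq:three}
f(x)\le cx+d\ \ (x\ge b),\qquad f(x)\ge cx\ \ (0\le x\le b),\qquad
cx_0+d\le f(x_0).
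\end{equation}
Indeed, then $f(A)-f(B)\le c(A-B)+d$, and so
$$
\ld_k(f(A)-f(B))\le cx_0+d\le f(x_0)=\ld_k(f(A-B)).
$$
If $x_0\le b$, take $c=f(b)/b$ and $d=0$; then (\ref{eq:three}) holds because
$f(x)/x$ is non-increasing. If $x_0>b$, take a supporting line at $x_0$. The first
and third conditions are immediate, and the second follows from
$c\le f(x_0)/x_0\le f(x)/x$ for $0<x\le b$.

For convex $f$ with $f(0)=0$, the quotient $f(x)/x$ is non-decreasing, and a
supporting line at $x_0$ lies below $f$, with $d\le0$ and $c\ge f(x_0)/x_0\ge0$. The
same choices of $c$ and $d$ therefore give the three bounds on $f$ in
(\ref{eq:three}) reversed, and with them the reversed conclusion.
\end{proof}

%=====================================================================
\section{Dominated majorization}\label{sec:domi}

For Hermitian $A$ and $B$, Audenaert and Aujla define a vector $\delta(B;A)$ whose
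$k$-th partial sum is the right derivative of $\sum_{j\le k}\ld_j(A+tB)$ at $t=0$.
Equivalently,
$$
\delta_j(B;A)=\lim_{t\to0^+}\frac{\ld_j(A+tB)-\ld_j(A)}{t}.
$$
They call $B$ \emph{$A$-majorized} by $C$ when $\delta(B;A)\prec_w\delta(C;A)$. This
notion played no part in Section~\ref{sec:sum}. To recover their formulation of
Theorem~\ref{th:main} we need the following result, \cite[Theorem 2]{AA}.

\begin{theorem}\label{th:delta}
For Hermitian $A$ and $B$ there is a proper eigenbasis of $A$ in which
$\delta(B;A)=\diag(B)$. If the eigenvalues of $A$ are simple, every proper
eigenbasis has this property.
\end{theorem}

The formula belongs to classical first-order perturbation theory \cite{Kato}; see
also \cite{HY} for real symmetric matrices. The proof in \cite{AA} uses holomorphic
eigenprojections and distinguishes several kinds of degeneracy. One conjugation is
enough, namely the one known in physics as the Schrieffer--Wolff transformation
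\cite{SW}.

\begin{proof}
Put $\alpha_j=\ld_j(A)$. In each eigenspace of $A$ choose an orthonormal basis in
which the compression of $B$ is diagonal with non-increasing entries. Together these
form a proper eigenbasis of $A$; for simple eigenvalues the choice is no
restriction. In this basis let $D$ be the diagonal part of $B$, and put
$K_{ij}=B_{ij}/(\alpha_i-\alpha_j)$ if $\alpha_i\ne\alpha_j$, and $K_{ij}=0$
otherwise. Then $K^*=-K$ and $AK-KA=B-D$. Hence $e^{tK}$ is unitary for real $t$,
and
$$
e^{tK}(A+tB)e^{-tK}=A+tD+O(t^2).
$$
For small $t>0$ the entries of the diagonal matrix $A+tD$ are non-increasing. By
Weyl's inequality, $\ld_j(A+tB)=\alpha_j+tB_{jj}+O(t^2)$.
\end{proof}

\begin{corollary}[{\cite[Proposition 4]{AA}}]
For $A,B\ge0$ and concave $f:[0,\infty)\to[0,\infty)$,
$$
\delta(f(A+B);A+B)\prec_w\delta(f(A)+f(B);A+B).
$$
\end{corollary}

\begin{proof}
By Theorem~\ref{th:delta}, the right side is $\diag(f(A)+f(B))$ in some proper
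eigenbasis of $A+B$. The left side is $\diag(f(A+B))$, which is the same in all such
bases. The claim is therefore (\ref{eq:diag}).
\end{proof}

%=====================================================================
\end{document}
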